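\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,cite}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}

\title{The stress-energy distributional multipole for uncharged and charged fluids with pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we construct, to every order, the distributional stress-energy multipole of an uncharged or charged perfect fluid in external gravitational and electromagnetic fields. Gratus, Talaganis and Sparks obtained such multipoles for dust. They conjectured that a fluid can also be squeezed onto a worldline if its pressure enters at second order in the size $\eps$ of the body. We prove this conjecture and show that the pressure cannot enter at a lower order. The multipoles satisfy the divergence equation exactly, exist along the entire worldline, and are determined at each order by finitely many ordinary differential equations. In an analytic background they arise from exact gaseous bodies, given by convergent power series in $\eps$ on any compact interval of proper time. We also find the twenty constitutive relations which characterise the dust quadrupole and our fluid quadrupole, and show that both can spin.
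\end{abstract}

\section{Introduction}
\label{sec_intro}

A body which is small compared with its surroundings can be represented by a multipole. This is a stress-energy tensor built from finitely many derivatives of a delta-function on a worldline. Multipoles can serve as sources for the linearised Einstein equations, and they replace the partial differential equations of the matter by ordinary differential equations (ODEs). The theory for a general body is due to Dixon~\cite{Dixon}, and a recent treatment to all orders is given in~\cite{SL}. Geroch and Weatherall~\cite{GW} showed how the monopole arises as a limit of regular bodies.

From the quadrupole onwards, conservation of stress-energy no longer fixes the dynamics. Gratus, Pinto and Talaganis~\cite{GPT} showed that a quadrupole on a given worldline has 60 components but only 40 ODEs. The missing twenty equations, the \emph{constitutive relations}, have to come from a model of the matter. They also suggested relations for non-divergent dust.

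In~\cite{GTS} Gratus, Talaganis and Sparks constructed the multipole of every order for uncharged and charged dust. They proved that it satisfies the divergence equation, and that it arises when regular dust is squeezed to a size $\eps\to0$. Two questions were left open. The first is whether the same can be done for a fluid, whose pressure resists the squeezing. They conjectured that it can, provided that the pressure acts at order $\eps^2$ and higher. The second is to identify the constitutive relations, which remained unknown even for dust. In this article we answer both questions. As in~\cite{GTS}, the matter responds to external fields only.

Dust can be squeezed by rescaling its density on a fixed congruence of worldlines. For a fluid the flow depends on the density, so one has to solve a nonlinear problem with a vacuum boundary for each $\eps$, and control the solution as $\eps\to0$. We do this in two ways. The first works in any smooth background, on any compact interval on which the dust congruence exists. The second works on \emph{every} compact interval in an analytic background, including intervals on which all dust congruences have caustics. It gives multipoles on the entire worldline in any smooth background. Its key point is that the Euler equations close, order by order in $\eps$, on finite dimensional spaces of polynomials, and that the resulting series converges however long the interval is.

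Several ingredients are classical. The first construction uses the variable of Makino, Ukai and Kawashima~\cite{MUK}, which Rendall~\cite{Rendall} applied to relativistic fluid bodies. The leading term of the second is an affinely moving ellipsoid. These Newtonian motions go back to Ovsiannikov~\cite{Ovs} and Dyson~\cite{Dyson}, and Sideris~\cite{Sideris} proved their global existence with a vacuum boundary. Carter and Luminet~\cite{CL} used them as an approximate model of a star in a tidal field, and relativistic tidal corrections in Fermi coordinates are studied in~\cite{CE}. For a relativistic gas with a physical vacuum boundary in Minkowski spacetime, local well-posedness is proved in~\cite{DIT} and a class of global solutions is constructed in~\cite{DHL}. We are not aware of an earlier construction of exact gaseous bodies which follow an arbitrarily long segment of an arbitrary timelike geodesic or Lorentz force curve in a curved spacetime.

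\vspace{1em}

Section~\ref{sec_multi} recalls the Ellis representation and the dust multipole. In section~\ref{sec_fluid} we rescale the Euler equations, derive the multipole expansion (theorem~\ref{thm_expand}) and show that the order $\eps^2$ is forced (theorem~\ref{thm_virial}). Section~\ref{sec_exist} contains the main results, which are the two constructions (theorems~\ref{thm_smooth} and~\ref{thm_series}) and the fluid multipole on the entire worldline (theorem~\ref{thm_global}). In section~\ref{sec_const} we find the constitutive relations (theorems~\ref{thm_dust} and~\ref{thm_quad}). We conclude in section~\ref{sec_concl}.

\section{The stress-energy multipole in Fermi coordinates}
\label{sec_multi}

Let $g$ be a smooth metric of signature $(-,+,+,+)$ and $F$ a smooth 2--form. We call the pair $(g,F)$ the background. No field equations are imposed on it. Greek indices run from 0 to 3 and Latin indices from 1 to 3. Fix a charge to mass ratio $\kappa$, with $\kappa=0$ for uncharged matter. Let $C$ be an embedded timelike worldline satisfying $\nabla_{\dot C}\dot C^\mu=\kappa F^\mu{}_\nu\dot C^\nu$. Its proper time $\sigma$ ranges over an open interval $\cI$, and $I\subset\cI$ always denotes a compact interval with $0$ in its interior.

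We work near $C$ in Fermi coordinates $(\sigma,z^1,z^2,z^3)$, see for example~\cite{PPV}. We use only that $C$ is the curve $z=0$ and that
\begin{align}
g_{00}=-1-2a_bz^b+O(|z|^2),\qquad g_{0a}=O(|z|^2),\qquad g_{ab}=\delta_{ab}+O(|z|^2),
\label{fermi}
\end{align}
where $a_b(\sigma)$ is the acceleration. Hence on $C$
\begin{align}
\Gamma^a_{00}=\kappa F^a{}_0,\qquad \Gamma^0_{00}=\Gamma^a_{0b}=0 .
\label{onC}
\end{align}
We call the background \emph{analytic} if, for each $I$, its components extend to smooth functions of $\sigma\in I$ and of $z$ in a complex neighbourhood of $0$, which are holomorphic in $z$. This holds whenever $g$ and $F$ are real analytic, for example in the Kerr--Newman spacetimes.

Stress-energy tensors and currents are densities of weight 1, and $\omega=\sqrt{-\det g_{\mu\nu}}$. In the Ellis representation~\cite{GPT}, a multipole of order at most $k$ is
\begin{align}
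T^{\mu\nu}=\sum_{r=0}^k\frac1{r!}\chi^{\mu\nu a_1\dots a_r}(\sigma)\,\partial_{a_1}\cdots\partial_{a_r}\delta^{(3)}(z).
\end{align}
The components are smooth, and are symmetric in $\mu\nu$ and in $a_1\dots a_r$. They are the moments $\chi^{\mu\nu a_1\dots a_r}=(-1)^r\int z^{a_1}\cdots z^{a_r}T^{\mu\nu}d^3z$. Current and scalar multipoles are defined likewise. The divergence equations are
\begin{align}
\nabla_\mu T^{\mu\nu}=\partial_\mu T^{\mu\nu}+\Gamma^\nu_{\mu\rho}T^{\mu\rho}=F^\nu{}_\mu J^\mu,
\qquad \partial_\mu J^\mu=0 .
\label{div}
\end{align}
For every polynomial $\psi(z)$ the first of these gives
\begin{align}
\frac{d}{d\sigma}\int\psi\,T^{0\nu}d^3z
=\int\big(T^{a\nu}\partial_a\psi-\psi\,\Gamma^\nu_{\mu\rho}T^{\mu\rho}+\psi\,F^\nu{}_\mu J^\mu\big)d^3z .
\label{moment}
\end{align}

Suppose that $C$ belongs to a congruence of Lorentz force curves with ratio $\kappa$ and unit tangent $U$. The \emph{dust multipole} of~\cite{GTS} is
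\begin{align}
T^{\mu\nu}=\varrho\,U^\mu U^\nu,\qquad J^\mu=\kappa\varrho\,U^\mu ,
\label{dust}
\end{align}
where $\varrho$ is a scalar multipole whose components are constant in adapted coordinates with $U=\partial_0$. In~\cite{GTS} these constants are written $mY^{a_1\dots a_r}$.

\section{Fluid with pressure}
\label{sec_fluid}

Consider a barotropic gas with 4--velocity $U$, rest mass density $n$, pressure $p$ and specific enthalpy $1+h$. We allow any equation of state of the form
\begin{align}
p(h)=h^{\alpha+1}\hat p(h),\qquad n=p'(h)\qquad\text{for }h>0,
\label{eos}
\end{align}
where $\alpha>0$ and $\hat p$ is analytic near $0$ with $\hat p(0)>0$. This covers every polytrope, with adiabatic index $1+1/\alpha$, and also the degenerate Fermi gas. The region $h\le0$ is vacuum, and there we set $n=p=0$. The stress-energy tensor and the rest mass current are
\begin{align}
\cT^{\mu\nu}=\omega\big((1+h)n\,U^\mu U^\nu+p\,g^{\mu\nu}\big),\qquad \cN^\mu=\omega n\,U^\mu ,
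\label{fluidT}
\end{align}
and the electric current is $\kappa\cN^\mu$. Write $p'/p''=h\beta(h)$, so that $\beta$ is analytic and $\beta(0)=1/\alpha$. The Euler equations are
\begin{align}
U^\mu\partial_\mu h+h\beta\,\nabla_\mu U^\mu&=0,
\label{euler1}\\
(1+h)\nabla_UU^\nu+(g^{\mu\nu}+U^\mu U^\nu)\partial_\mu h&=\kappa F^\nu{}_\mu U^\mu .
\label{euler2}
\end{align}
They make sense for small $h$ of either sign. We can therefore solve them on a region larger than the body, and locate its surface afterwards.

\begin{lemma}
\label{lem_weak}
If $(h,U)$ is a smooth solution of \eqref{euler1} and \eqref{euler2}, then $\cT$ and $\kappa\cN$ satisfy \eqref{div}, and $\partial_\mu\cN^\mu=0$. These hold as distributions, including across the set $h=0$.
\end{lemma}
\begin{proof}
Where $h>0$, multiplying \eqref{euler1} by $p''$ gives $\nabla_\mu(nU^\mu)=0$. Since $dp=n\,dh$, the divergence $\nabla_\mu\cT^{\mu\nu}$ is then $\omega n$ times the left hand side of \eqref{euler2}.

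Let $\zeta$ be smooth, equal to 0 on $(-\infty,1]$ and to 1 on $[2,\infty)$. The fields $\zeta(h/\delta)\cT$ and $\zeta(h/\delta)\cN$ are smooth. They satisfy the equations up to the errors $\delta^{-1}\zeta'\cT^{\mu\nu}\partial_\mu h$ and $\delta^{-1}\zeta'\cN^\mu\partial_\mu h$. By \eqref{eos} and \eqref{euler1}, both $p$ and $nU^\mu\partial_\mu h$ are $O(h^{\alpha+1})$. So the errors are $O(\delta^\alpha)$ on compact sets, and we let $\delta\to0$.
\end{proof}

\subsection{The rescaled Euler equations}

Write $U^\mu=\Lambda v^\mu$, where $v^0=1$ and $\Lambda=(-g_{\mu\nu}v^\mu v^\nu)^{-1/2}$. We squeeze the fluid by setting
\begin{align}
z^a=\eps w^a,\qquad v^a=\eps V^a,\qquad h=\eps^2H ,
\label{scaling}
\end{align}
and we write $X=(z^a,v^a,h)$ for these seven quantities. Spatial derivatives of $H$ and $V$ are always taken with respect to $w$.

\begin{lemma}
\label{lem_scaled}
For $\sigma\in I$, small $X$ and $\eps\ne0$, equations \eqref{euler1} and \eqref{euler2} are equivalent to a system
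\begin{align}
\partial_\sigma(H,V)=(\mathcal R_H,\mathcal R_V),
\label{scaled}
\end{align}
where $\mathcal R_H$ and $\mathcal R_V$ are linear combinations of the components of the following terms:
\begin{align}
\begin{aligned}
\mathcal R_H:&\quad H,\quad V\partial H,\quad H\partial V,\quad \eps H\partial H,\\
\mathcal R_V:&\quad w,\quad V,\quad \partial H,\quad V\partial V,\quad \eps H,\quad \eps H\partial V,\quad \eps^2H\partial H .
\end{aligned}
\label{lists}
\end{align}
The coefficients are smooth functions of $(\sigma,X)$, and are holomorphic in $X$ if the background is analytic. At $\eps=0$ the system is
\begin{align}
\begin{aligned}
(\partial_\sigma+V^b\partial_b)H+\alpha^{-1}H\,\partial_bV^b&=0,\\
(\partial_\sigma+V^b\partial_b)V^a+\partial_aH&=E^a{}_bw^b+B^a{}_bV^b ,
\end{aligned}
\label{newton}
\end{align}
where $E^a{}_b=\partial_b\big(\kappa\sqrt{-g_{00}}\,F^a{}_0-\Gamma^a_{00}\big)$ and $B^a{}_b=\kappa F^a{}_b$ are evaluated on $C$.
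\end{lemma}
\begin{proof}
Let $D=v^\mu\partial_\mu$. Equation \eqref{euler2} is orthogonal to $U$. It is therefore equivalent to its $a$ component minus $v^a$ times its 0 component, which is
\begin{align}
Dv^a=f^a-(G^{ab}-G^{a0}v^b)\partial_bh-G^{a0}Dh,
\label{Dv}
\end{align}
where
\begin{align*}
G^{a\mu}=\frac{g^{a\mu}-v^ag^{0\mu}}{(1+h)\Lambda^2},\qquad
f^a=\frac{\kappa(F^a{}_\mu-v^aF^0{}_\mu)v^\mu}{(1+h)\Lambda}
-(\Gamma^a_{\mu\nu}-v^a\Gamma^0_{\mu\nu})v^\mu v^\nu .
\end{align*}
Put $\ell(\sigma,z,v)=\log(\omega\Lambda)$. Then \eqref{euler1} reads $Dh+h\beta(\partial_av^a+D\ell)=0$. Expanding $D\ell$ and using \eqref{Dv} gives
\begin{align}
\big(1-h\beta\,\ell_{v^a}G^{a0}\big)Dh
=-h\beta\Big(\partial_av^a+\ell_\sigma+v^a\ell_{z^a}
+\ell_{v^a}\big(f^a-(G^{ab}-G^{a0}v^b)\partial_bh\big)\Big).
\label{Dh}
\end{align}
The factor on the left is nonzero for small $X$. So $Dh$ is a combination of $h$, $h\partial v$ and $h\partial h$. By \eqref{onC}, $f^a$ vanishes at $X=0$, so by Taylor's theorem it is a combination of $z$, $v$ and $h$. Now substitute \eqref{scaling}, and divide \eqref{Dh} by $\eps^2$ and \eqref{Dv} by $\eps$. This gives \eqref{lists}.

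At $X=0$ we have $G^{ab}=\delta^{ab}$ and $\ell_\sigma=0$. Using \eqref{onC} we also have $\partial f^a/\partial z^b=E^a{}_b$ and $\partial f^a/\partial v^b=B^a{}_b$. This gives \eqref{newton}.
\end{proof}

\subsection{The squeezed limit}

A \emph{squeezed fluid} on $I$ is a solution $(H,V)$ of \eqref{scaled} which is smooth in $(\sigma,w,\eps)$ for $\sigma\in I$, $|w|\le R$ and $|\eps|\le\eps_0$, and which has the following two properties.
\begin{itemize}
\item[(a)] $H\le0$ for $R-1\le|w|\le R$, and $H(0,w,0)>0$ for some $w$.
\item[(b)] Either $H(0,w,\eps)$ does not depend on $\eps$, or the gradient of $H(0,w,0)$ is nonzero wherever $H(0,w,0)=0$.
\end{itemize}
Their existence is proved in section~\ref{sec_exist}. By lemma~\ref{lem_weak}, each $\eps>0$ gives an exact fluid body, contained in $|z|<\eps R$ and surrounded by vacuum. We multiply \eqref{fluidT} by the constant which makes the conserved rest mass $\int\cN^0d^3z$ equal to a fixed $m>0$, and call the result $\cT_\eps$, $\cN_\eps$. This amounts to rescaling $\hat p$, which does not change the Euler equations. The density then scales as $\eps^{-3}$ times a function of $z/\eps$, as it does in~\cite{GTS}.

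We write $\langle\,\cdot\,\rangle$ for the average over $w$, at time $\sigma$ and at $\eps=0$, with weight $H_+^\alpha$. Here $H_+=\max(H,0)$.

\begin{theorem}
\label{thm_expand}
For every squeezed fluid there are multipoles $T_j$ and $N_j$, of order at most $j$, such that for every $k$
\begin{align}
\cT_\eps=\hat T_\eps+O(\eps^{k+1}),\qquad \cN_\eps=\hat N_\eps+O(\eps^{k+1}),
\end{align}
when applied to any test field, where
\begin{align}
\hat T_\eps=\sum_{j=0}^k\eps^jT_j,\qquad \hat N_\eps=\sum_{j=0}^k\eps^jN_j .
\label{trunc}
\end{align}
The pair $(\hat T_\eps,\kappa\hat N_\eps)$ satisfies \eqref{div} exactly, for every $k$ and $\eps$. The leading term is $T_0^{\mu\nu}=m\,\delta^\mu_0\delta^\nu_0\delta^{(3)}(z)$, and the pressure in $\cT_\eps$ satisfies
\begin{align}
\omega p=\eps^2\,\frac{m\langle H\rangle}{\alpha+1}\,\delta^{(3)}(z)+O(\eps^3),\qquad \langle H\rangle>0 .
\label{pressure}
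\end{align}
\end{theorem}
\begin{proof}
We have $\cN_\eps^\mu=v^\mu\cN_\eps^0$ and $\cT_\eps^{\mu\nu}=t^{\mu\nu}\cN_\eps^0$, where
\begin{align}
t^{\mu\nu}=(1+h)\Lambda v^\mu v^\nu+\frac{p}{n\Lambda}\,g^{\mu\nu}.
\label{tmn}
\end{align}
The ratio $p/n=h/(\alpha+1)+O(h^2)$ extends analytically through $h=0$, so $t^{\mu\nu}$ is a smooth function of $(\sigma,X)$.

Let $W(\sigma,y,\eps)$ be the flow of $V$ with $W(0,y,\eps)=y$. In defining it we cut $V$ off in the shell $R-1<|w|<R$, where there is no matter. Since $\partial_\mu\cN_\eps^\mu=0$, the rest mass is carried by this flow. Hence, for a test tensor $\phi$,
\begin{align}
\int\cT_\eps^{\mu\nu}\phi_{\mu\nu}\,d^4x
=m\int d\sigma\int t^{\mu\nu}\phi_{\mu\nu}(\sigma,\eps W)\,d\mu_\eps(y).
\label{lagr}
\end{align}
Here $t^{\mu\nu}$ is evaluated along the flow, and $\mu_\eps$ is the probability measure proportional to $\omega\Lambda n\,d^3y$ at $\sigma=0$. Up to normalisation, its density is $H(0,y,\eps)_+^\alpha$ times a positive smooth function of $(y,\eps)$.

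For any smooth $\psi(\sigma,y,\eps)$, the integral $\int H(0,y,\eps)_+^\alpha\,\psi\,d^3y$ is smooth in $(\sigma,\eps)$ near $\eps=0$. In the first case of (b) this is immediate. In the second, take a partition of unity and use $H(0,y,\eps)$ itself as one of the integration variables near its zero set. The non-smooth factor then no longer depends on $\eps$. It follows that
\begin{align}
(-1)^r\,m\,\eps^r\int t^{\mu\nu}\,W^{a_1}\cdots W^{a_r}\,d\mu_\eps
\label{chij}
\end{align}
is smooth in $(\sigma,\eps)$. Let $T_j$ be the multipole whose components $\chi^{\mu\nu a_1\dots a_r}$ are the Taylor coefficients of $\eps^j$ in \eqref{chij}. These vanish for $r>j$. Expanding $\phi(\sigma,\eps W)$ to order $k$ in \eqref{lagr} gives the expansion of $\cT_\eps$. The same argument with $v^\mu$ in place of $t^{\mu\nu}$ gives that of $\cN_\eps$.

Equations \eqref{div} are linear, do not involve $\eps$, and hold for $(\cT_\eps,\kappa\cN_\eps)$. By uniqueness of asymptotic expansions they hold for each $(T_j,\kappa N_j)$. The formula for $T_0$ follows from $t^{\mu\nu}(\sigma,0)=\delta^\mu_0\delta^\nu_0$. Finally, \eqref{pressure} follows from \eqref{lagr} with $p/(n\Lambda)$ in place of $t^{\mu\nu}$.
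\end{proof}

The pressure has no indirect effect at order $\eps$ either. By \eqref{chij}, $T_1$ involves only $\langle w\rangle$ and $\langle V\rangle$. The pressure drops out of their equations of motion, because $\langle\partial_aH\rangle$ is proportional to $\int\partial_a(H_+^{\alpha+1})\,d^3w=0$.

\subsection{The order of the pressure}

We now show that no other way of squeezing allows a larger pressure. The proof is a virial argument, in the spirit of~\cite{Chandra}. It assumes neither a particular equation of state nor any regularity, so shocks are allowed. We write $e$ for the energy density.

\begin{theorem}
\label{thm_virial}
Given $I$ and $c_0\ge0$, there are $c,\eps_1>0$ with the following property. Let
\begin{align*}
\cT^{\mu\nu}=\omega\big((e+p)U^\mu U^\nu+pg^{\mu\nu}\big),\qquad \cN^\mu=\omega nU^\mu
\end{align*}
be locally integrable and supported in $|z|\le\eps\le\eps_1$, with $U$ a future pointing unit vector. Suppose that $0\le p\le e$, that $0\le n\le e\le n+c_0p$, and that $\nabla_\mu\cT^{\mu\nu}=\kappa F^\nu{}_\mu\cN^\mu$ as distributions. Then for every smooth $\eta(\sigma)$ supported in the interior of $I$,
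\begin{align}
\int\eta^2\,\omega p\,d^4x\le c\,\eps^2\int(\eta^2+\dot\eta^2)\,\cT^{00}\,d^4x .
\label{virial}
\end{align}
\end{theorem}

The condition $e\le n+c_0p$ bounds the internal energy by a multiple of the pressure. It holds for \eqref{eos} when $h$ is small. For uncharged matter it is no restriction, since one may take $n=e$.

\begin{proof}
We write $\lesssim$ for inequalities up to a constant depending only on $I$, $c_0$, $\kappa$ and the background. Put
\begin{align*}
u^2=\sum_a(U^a)^2,\qquad \cK=\omega\big((e+p)u^2+p\big),\qquad \cD=\omega(e+p)(U^0)^2 .
\end{align*}
By \eqref{fermi}, $(U^0)^2=(1+u^2)(1+O(\eps))$, and so $|U^0-1|\lesssim u+\eps$. It follows that $\cK$ and all components of $\cT$ and $\cN$ are $\lesssim\cD$. For small $\eps$ we have $\sum_a\cT^{aa}\ge\cK$, and $p\le e$ gives $\cD\lesssim\cT^{00}$. Moreover
\begin{align*}
|\cT^{a\nu}|+|\cN^a|&\lesssim\sqrt{\cK\cD},\\
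|\cT^{00}-\cN^0|=\omega\big|(e+p-n)(U^0)^2+nU^0(U^0-1)+pg^{00}\big|&\lesssim\sqrt{\cK\cD}+\eps\cD ,
\end{align*}
where we used $(e+p-n)(U^0)^2\lesssim(c_0+1)p+(e+p)u^2$.

Let $\Xi^a=\Gamma^a_{\mu\nu}\cT^{\mu\nu}-\kappa F^a{}_\mu\cN^\mu$. Replacing $\Gamma$ and $F$ by their values on $C$ changes $\Xi^a$ by $O(\eps\cD)$. By \eqref{onC}, the terms containing $\cT^{00}$ and $\cN^0$ then combine to $\Gamma^a_{00}(\cT^{00}-\cN^0)$. Hence $|\Xi^a|\lesssim\sqrt{\cK\cD}+\eps\cD$.

Test the $a$ component of the divergence equation against $\eta^2z^a$ and sum over $a$. This gives
\begin{align*}
\int\eta^2\cK
&\le\sum_a\int\eta^2\cT^{aa}
=\sum_a\int z^a\big(\eta^2\,\Xi^a-2\eta\dot\eta\,\cT^{0a}\big)\\
&\lesssim\eps\int(|\eta|+|\dot\eta|)\,|\eta|\sqrt{\cK\cD}+\eps^2\int\eta^2\cD .
\end{align*}
Young's inequality absorbs the factor $|\eta|\sqrt\cK$ into the left hand side. Since $\omega p\le\cK$ and $\cD\lesssim\cT^{00}$, we obtain \eqref{virial}.
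\end{proof}

\section{Existence of the squeezed fluid}
\label{sec_exist}

\subsection{General profiles in a smooth background}

We first show that a fluid can be squeezed wherever the dust of~\cite{GTS} can.

\begin{theorem}
\label{thm_smooth}
Suppose that, over $I$, the worldline belongs to a congruence of Lorentz force curves with ratio $\kappa$. Let $S_0\in C_c^\infty(\mathbb R^3)$ be nonzero. For every sufficiently small $\vartheta>0$ there is a squeezed fluid on $I$ with $H(0,w,\eps)=\vartheta^2S_0(w)^2$, whose initial velocity is that of the congruence.
\end{theorem}
\begin{proof}
Following~\cite{MUK,Rendall}, put $h=s^2$. The vectors $U_{(a)}=\partial U/\partial v^a$ form a basis of the space orthogonal to $U$. So \eqref{euler1} and \eqref{euler2} follow from
\begin{align*}
4\beta^{-1}U^\mu\partial_\mu s+2s\,U^\mu_{(b)}\partial_\mu v^b&=s\,\Sigma_0,\\
2s\,U^\mu_{(a)}\partial_\mu s+(1+s^2)\,g(U_{(a)},U_{(b)})\,U^\mu\partial_\mu v^b&=\Sigma_a .
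\end{align*}
The first equation is \eqref{euler1} divided by $s\beta/2$, and the second is \eqref{euler2} contracted with $U_{(a)}$. The smooth functions $\Sigma_\mu(\sigma,z,s,v)$ collect the undifferentiated terms.

This system has the form $M^\mu\partial_\mu(s,v)=\Sigma$ with symmetric matrices $M^\mu$. At $(z,s,v)=0$ we have $M^0=\operatorname{diag}(4\alpha,1,1,1)$, $M^a=0$ and, by \eqref{onC}, $\Sigma=0$. Put $z=\eps w$ and $(s,v)=\eps Y$, with $Y=(S,V)$. The system becomes
\begin{align}
M^0\partial_\sigma Y+\eps^{-1}M^a\,\partial Y/\partial w^a=\eps^{-1}\Sigma ,
\label{symhyp}
\end{align}
and its coefficients are smooth through $\eps=0$. We regard $\eps$ as a fourth space variable. If $v_*$ is the velocity of the congruence, then $Y_*=(0,\eps^{-1}v_*(\sigma,\eps w))$ is a smooth solution. Choose $R$ so that the flow of $Y_*$ at $\eps=0$ keeps the support of $S_0$ in $|w|<R-2$ during $I$.

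Write \eqref{symhyp} as a system for $Z=Y-Y_*$. In its coefficients, replace $(w,\eps)$ by a smooth map of $\mathbb R^4$ which is the identity for $|w|\le R$, $|\eps|\le\eps_0$, has slightly larger range, and is constant outside a compact set. For small $\eps_0$ we obtain a symmetric hyperbolic system on $I\times\mathbb R^4$. Its coefficients have bounded derivatives of all orders for $|Z|\le1$, its matrix $M^0$ is uniformly positive, and its source vanishes at $Z=0$.

We apply the standard theory of such systems~\cite{Kato}, \cite[chapter 16]{Taylor}. Let $\|\cdot\|_4$ be the Sobolev norm of order four. Smooth compactly supported data which are small in this norm have a smooth local solution. It continues for as long as the norm remains small, and during this time $\|Z(\sigma)\|_4\le c\exp(c|\sigma|)\|Z(0)\|_4$. Take the data $(\vartheta S_0(w),0)$, cut off in $\eps$ outside $|\eps|\le\eps_0$. For small $\vartheta$ the solution then exists on all of $I$, and $\sup|Z|=O(\vartheta)$.

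The first equation is a homogeneous linear transport equation for $S$. So the support of $S$ moves with the flow, and it stays in $|w|<R-1$ when $\vartheta$ and $\eps_0$ are small. Thus $(S^2,V)$ is a squeezed fluid.
\end{proof}

The limiting initial mass profile is proportional to $|S_0|^{2\alpha}$. A congruence always exists on a sufficiently short interval. Theorems~\ref{thm_expand} and~\ref{thm_smooth} therefore prove the conjecture of~\cite{GTS}, and by \eqref{pressure} the power $\eps^2$ in \eqref{virial} is attained.

\subsection{Gaseous bodies on arbitrarily long intervals}

On a long interval there may be no congruence. For example, along a timelike geodesic in anti-de Sitter spacetime of unit radius, every transverse Jacobi field changes sign after proper time $\pi$. The determinant of any three of them must then vanish in between, so every geodesic congruence containing $C$ has a caustic. We now show that pressure removes this obstruction. The first lemma is the affine motion of~\cite{Ovs,Dyson,CL}, with the energy argument of~\cite{Sideris}.

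\begin{lemma}
\label{lem_affine}
Let $\lambda>0$. Every solution of the $3\times3$ matrix equation
\begin{align}
\ddot A=EA+B\dot A+\lambda(\det A)^{-1/\alpha}(A^{-1})^{\mathsf T}
\label{affine}
\end{align}
with $\det A(0)>0$ exists on all of $\cI$ and has $\det A>0$. It gives a solution of \eqref{newton},
\begin{align}
H_0=\tfrac12\lambda(\det A)^{-1/\alpha}\big(1-|A^{-1}w|^2\big),\qquad V_0=\dot AA^{-1}w .
\label{H0V0}
\end{align}
\end{lemma}
\begin{proof}
The vector $y=A^{-1}w$ is constant along the flow of $V_0$, and $\partial_bV_0^b=\frac{d}{d\sigma}\log\det A$. This gives the first equation of \eqref{newton}. The second is \eqref{affine} applied to $y$.

Let $\mathcal E=\frac12\tr(\dot A^{\mathsf T}\dot A+A^{\mathsf T}A)+\alpha\lambda(\det A)^{-1/\alpha}$. Then $\dot{\mathcal E}=\tr\big(\dot A^{\mathsf T}(EA+B\dot A+A)\big)$, so $|\dot{\mathcal E}|\le c\,\mathcal E$ on each compact interval. Hence $A$, $\dot A$ and $1/\det A$ stay bounded there, and the solution continues.
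\end{proof}

\begin{theorem}
\label{thm_series}
Let the background be analytic, and let $(H_0,V_0)$ be given by \eqref{H0V0}. For $j\ge1$ prescribe real polynomials $H_j(0,w)$ and $V^a_j(0,w)$ of degrees at most $j+2$ and $j+1$, of which finitely many are nonzero.
\begin{itemize}
\item[(i)] These data determine a unique formal solution $H=\sum_j\eps^jH_j$, $V=\sum_j\eps^jV_j$ of \eqref{scaled} in which $H_j$ and $V_j$ are polynomials in $w$ of degrees at most $j+2$ and $j+1$. For $j\ge1$ their coefficients solve linear ODEs and exist on all of $\cI$.
\item[(ii)] For every compact $I$ there is $r_*>0$ such that, for all $R\ge1$, the series converge uniformly for $\sigma\in I$, $|w|\le R$ and $|\eps|\le r_*/(2R)$.
\item[(iii)] For large $R$ and small $\eps_0$ the sum is a squeezed fluid on $I$. The gradient of $H$ is nonzero on the surface $H=0$, which is the physical vacuum condition.
\end{itemize}
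\end{theorem}
\begin{proof}
(i) Say that a series $\sum_j\eps^jS_j(\sigma,w)$ has weight $d$ if each $S_j$ is a polynomial in $w$ of degree at most $j+d$. Weights add under multiplication, a derivative in $w$ lowers the weight by one, and $\eps$ has weight $-1$.

Suppose that $H$ has weight 2 and $V$ has weight 1. Then $X$ has weight 0 and no $\eps^0$ term, so every coefficient in lemma~\ref{lem_scaled} has weight 0. The terms in the first line of \eqref{lists} have weight 2, and those in the second line have weight 1. Hence the $\eps^j$ part of \eqref{scaled} is an ODE for $u_j=(H_j,V_j)$ in the stated space of polynomials. For $j\ge1$ it is linear in $u_j$, since a product of two such factors has order $\eps^{2j}$. Its coefficients and source are polynomial in $u_0,\dots,u_{j-1}$ and smooth in $\sigma$. So (i) follows by induction from lemma~\ref{lem_affine}.

(ii) We use Cauchy's method of majorants, and treat $\sigma\ge0$. The case $\sigma\le0$ is the same. For a polynomial $S$, let $\|S\|$ be the sum of the absolute values of its coefficients. For a vector we also sum over components. Then
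\begin{align*}
\|SS'\|\le\|S\|\,\|S'\|,\qquad \|\partial_aS\|\le(\deg S)\|S\| .
\end{align*}
Say that $\sum_j\eps^jS_j$ is majorised by $\sum_jb_jr^j$ if $\|S_j\|\le b_j$ for all $j$. Majorants can be added and multiplied. Put
\begin{align*}
\varphi(\sigma,r)=\sum_{j\ge1}\varphi_j(\sigma)\,r^j,\qquad \varphi_j=\|u_j\| ,
\end{align*}
and choose $c\ge1$ with $\|u_0\|\le c$ on $I$. Each component of $w$, $H$ and $V$ is majorised by $c+\varphi$. Since $j+2\le3j$ for $j\ge1$, each first derivative of $H$ and $V$ is majorised by $3c(1+r\partial_r\varphi)$. Each component of $X$ is majorised by $(r+r^2)(c+\varphi)$.

The coefficients in lemma~\ref{lem_scaled} are holomorphic and bounded on a polydisc $|X_i|\le\rho$, uniformly on $I$. By Cauchy's estimates their Taylor coefficients are bounded by those of a constant times $(1-\sum_iX_i/\rho)^{-1}$. Each term in \eqref{lists} has at most one undifferentiated factor, at most one differentiated factor, and at most two powers of $\eps$. Hence, for some constant $c_1$, the right hand side of \eqref{scaled} is majorised by
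\begin{align}
\Psi(r,\varphi)\,(1+r\partial_r\varphi),\qquad
\Psi(r,\varphi)=\frac{c_1(1+r)^2(c+\varphi)}{1-7(r+r^2)(c+\varphi)/\rho}.
\label{major}
\end{align}
The function $\Psi$ is holomorphic near $(0,0)$ and has non-negative Taylor coefficients. For $j\ge1$ the coefficient of $r^j$ in \eqref{major} has the form $b_j\varphi_j+\pi_j(\varphi_1,\dots,\varphi_{j-1})$, where $b_j\ge0$ and $\pi_j$ is a polynomial with non-negative coefficients. Therefore
\begin{align}
\varphi_j(\sigma)\le\varphi_j(0)+\int_0^\sigma\big(b_j\varphi_j+\pi_j(\varphi_1,\dots,\varphi_{j-1})\big)d\sigma' .
\label{gron}
\end{align}

We compare this with the scalar problem
\begin{align}
\partial_\sigma\Phi=\Psi(r,\Phi)(1+r\partial_r\Phi)-\Psi(0,0),\qquad \Phi(0,r)=\varphi(0,r).
\label{scalar}
\end{align}
Its characteristics satisfy
\begin{align*}
\dot r=-r\,\Psi(r,\Phi),\qquad \dot\Phi=\Psi(r,\Phi)-\Psi(0,0),
\end{align*}
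and start at $(r_0,\varphi(0,r_0))$. For $r_0=0$ the characteristic is the fixed point $(0,0)$. This is the reason why the length of $I$ is unrestricted. For all sufficiently small complex $r_0$ the characteristic exists throughout $I$ and is holomorphic in $r_0$. At $r_0=0$ we have $\partial r/\partial r_0=\exp(-\Psi(0,0)\sigma)\ne0$. By the inverse function theorem and compactness of $I$, we can solve for $r_0$ on a disc $|r|\le r_*$ which does not depend on $\sigma$.

Thus \eqref{scalar} has a solution which is holomorphic and uniformly bounded on this disc, with $\Phi(\sigma,0)=0$. Its Taylor coefficients $\Phi_j$ satisfy \eqref{gron} with equality. Induction on $j$ and Gronwall's inequality give $\varphi_j\le\Phi_j$, and Cauchy's estimates give $\Phi_j\le c_2r_*^{-j}$. So $|u_j(\sigma,w)|\le c_2R^{j+2}r_*^{-j}$ for complex $w$ with $|w^a|\le R$. This proves (ii).

(iii) The sum is continuous in $\sigma$ and holomorphic in $(w,\eps)$. For small $\eps$ it satisfies \eqref{scaled} integrated over $\sigma$, because both sides have the same Taylor series in $\eps$. It is therefore a solution, and by repeated differentiation of the equation it is smooth. Choose $R$ so that the ellipsoids $H_0\ge0$ lie in $|w|<R-2$ for $\sigma\in I$. Then $H_0<0$ on the shell in (a), and the gradient of $H_0$ is nonzero on its zero set. Both properties persist for small $\eps$.
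\end{proof}

\subsection{The fluid multipole on the entire worldline}

Analyticity is needed only to sum the series. It is not needed for the multipoles.

\begin{theorem}
\label{thm_global}
Let the background be smooth. Each choice of $m$, $\lambda$, $A$ and initial polynomials, as in theorem~\ref{thm_series}, determines multipoles $T_j$ and $N_j$ of order at most $j$ on all of $\cI$. For every $k$ and $\eps$, the sums \eqref{trunc} satisfy \eqref{div} exactly with $J=\kappa\hat N_\eps$. Their components are determined by \eqref{affine} and finitely many linear ODEs. If the background is analytic, then on every compact $I$ they are the expansion of a family of exact fluid bodies, whose pressure is given by \eqref{pressure}.
\end{theorem}
\begin{proof}
In the analytic case apply theorems~\ref{thm_series} and~\ref{thm_expand} on each $I$. The series does not depend on $I$, so the multipoles agree on overlapping intervals. By \eqref{chij}, those with $j\le k$ are determined by the initial data and $u_0,\dots,u_k$. The Taylor coefficients of the flow $W$ in $\eps$ also solve linear ODEs.

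In the smooth case fix $k$, and replace $g_{\mu\nu}$ and $F_{\mu\nu}$ by their Taylor polynomials in $z$ of degree $k+2$. The new background is analytic in our sense and still satisfies \eqref{fermi} and \eqref{onC}. It therefore gives $T_j$ and $N_j$ on $\cI$. For multipoles of order at most $k$, equation \eqref{div} involves at most $k$ derivatives of $\Gamma^\nu_{\mu\rho}$ and $F^\nu{}_\mu$ on $C$. These are the same in both backgrounds, so \eqref{div} holds in the original one for $j\le k$.

Raising the degree of the Taylor polynomials changes \eqref{scaled} and \eqref{chij} only by $O(\eps^{k+1})$. So $T_j$ and $N_j$ do not depend on the choice of $k\ge j$.
\end{proof}

We call $(\hat T_\eps,\kappa\hat N_\eps)$, with $\eps>0$, an \emph{ellipsoidal fluid multipole}.

\section{Constitutive relations}
\label{sec_const}

\subsection{Dust to all orders}

The definition \eqref{dust} refers to a congruence of solutions of the Lorentz force equation. The next theorem replaces this by conditions which are algebraic in the components at each $\sigma$. It is a converse to the result of~\cite{GTS}.

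\begin{theorem}
\label{thm_dust}
Let $T$ and $J$ be multipoles of any order which satisfy \eqref{div}. They form a dust multipole near a given point of $C$ if and only if, near that point, there are smooth functions $v^a(\sigma,z)$ vanishing on $C$ such that
\begin{align}
T^{\mu\nu}=v^\mu v^\nu\,T^{00},\qquad J^\mu=\kappa\Lambda^{-1}T^{\mu0} .
\label{dustrel}
\end{align}
Here $v^0=1$ and $\Lambda=(-g_{\mu\nu}v^\mu v^\nu)^{-1/2}$. No differential equation is imposed on $v$.
\end{theorem}
\begin{proof}
The relations follow from \eqref{dust} with $v=U/U^0$. Conversely, put $U=\Lambda v$ and $\varrho=\Lambda^{-2}T^{00}$. Then $T=\varrho\,U\otimes U$ and $J=\kappa\varrho U$. The parts of \eqref{div} parallel and orthogonal to $U$ are
\begin{align}
\partial_\mu(\varrho U^\mu)=0,\qquad \varrho\,(\nabla_UU^\nu-\kappa F^\nu{}_\mu U^\mu)=0 .
\label{split}
\end{align}
Take adapted coordinates $(\tau,y)$ with $U=\partial_\tau$, and with the given point at $\tau=\tau_0$. By the first equation, $\varrho$ is a distribution in $y$, supported at $y=0$ and independent of $\tau$.

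The curves $x_0(\tau,y)=(\tau,y)$ need not satisfy the Lorentz force equation, which we write as $\ddot x=\mathcal G(x,\dot x)$. Let $x(\tau,y)$ be its solution with the same position and velocity as $x_0$ at $\tau_0$. Near the given point these solutions form a congruence containing $C$. By Taylor's theorem, $\Delta=x-x_0$ satisfies
\begin{align*}
\ddot\Delta=\mathcal G(x_0,\dot x_0)+\mathcal G_1\Delta+\mathcal G_2\dot\Delta
\end{align*}
for some smooth matrices $\mathcal G_1(\tau,y)$ and $\mathcal G_2(\tau,y)$. The second equation of \eqref{split} says that $\varrho\,\mathcal G(x_0,\dot x_0)=0$. So the finitely many components of the multipole $\varrho\Delta$ solve a homogeneous linear ODE with zero data. Hence $\varrho\Delta=\varrho\dot\Delta=0$.

By Taylor's theorem again, $\varrho\,\psi(x,\dot x)=\varrho\,\psi(x_0,\dot x_0)$ for every smooth $\psi$. Take $\psi=\phi_{\mu\nu}(x)\dot x^\mu\dot x^\nu$ and $\psi=\theta_\mu(x)\dot x^\mu$, where $\phi$ and $\theta$ are test fields, and integrate over $\tau$ and $y$. This shows that $(T,J)$ is the dust multipole of the congruence $x$ with density $\varrho$.
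\end{proof}

\subsection{The dust and fluid quadrupoles}

For a quadrupole ($k=2$) the relations can be written without auxiliary functions. Recall that the first two indices on $\chi$ are the tensor indices. Define the matrices
\begin{align}
Q^{ab}=\chi^{00ab}=\int z^az^b\,T^{00}d^3z,\qquad P^{ab}=-\chi^{0ab}=\int z^b\,T^{0a}d^3z ,
\end{align}
and assume that $Q$ is positive definite, as it is for a three dimensional body. Given a constant $K\ge0$, put
\begin{align}
\Pi=K(\det Q)^{-1/(2\alpha)},\qquad
N^\mu=\sqrt{-g_{00}}\,T^{\mu0}-\big(\tfrac12\tr(PQ^{-1}P^{\mathsf T})+\alpha\Pi\big)\delta^\mu_0\,\delta^{(3)}(z).
\label{defN}
\end{align}
The subtracted terms are the kinetic and internal energies. The constitutive relations are
\begin{align}
\chi^{\mu cab}&=0,
\label{R1}\\
\chi^{ab}&=(PQ^{-1}P^{\mathsf T})^{ab}+\Pi\,\delta^{ab},
\label{R2}\\
J^\mu&=\kappa N^\mu .
\label{R3}
\end{align}
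For uncharged matter \eqref{div} already imposes $\chi^{\mu(abc)}=0$. This leaves 8 of the 18 components $\chi^{0cab}$ and 6 of the 36 components $\chi^{dcab}$. So \eqref{R1} is 14 relations and \eqref{R2} is 6, which makes the twenty required in~\cite{GPT}. Imposing \eqref{R1} alone leaves 22 ODEs and 6 free components, which is the count given there for the semi-quadrupole.

\begin{theorem}
\label{thm_quad}
Let $T$ be a quadrupole with $Q$ positive definite, and let $(T,J)$ satisfy \eqref{div}.
\begin{itemize}
\item[(i)] $(T,J)$ is a dust multipole near each point of $C$ if and only if \eqref{R1}--\eqref{R3} hold with $K=0$.
\item[(ii)] $(T,J)$ is an ellipsoidal fluid multipole with $k=2$ if and only if \eqref{R1}--\eqref{R3} hold with some $K>0$, and $\int N^0d^3z>0$ at $\sigma=0$.
\end{itemize}
In both cases $(T,J)$ is determined by $K$ and the initial values of the 22 components $\chi^{00}$, $\chi^{0a}$, $\chi^{00a}$, $P^{ab}$ and $Q^{ab}$.
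\end{theorem}
\begin{proof}
We begin with the last statement. Assume \eqref{R1}--\eqref{R3}, and take $\psi=z^az^b$ and $\nu=c$ in \eqref{moment}. By \eqref{onC} the force terms cancel, leaving $\chi^{cab}+\chi^{cba}=0$. Since $\chi^{cab}$ is also symmetric in its first two indices, it vanishes. All the components of $T$ and $J$ are now smooth functions of $\sigma$ and of the 22 listed components. Equation \eqref{moment}, with $\psi=1$ or $z^a$ and any $\nu$, and with $\psi=z^az^b$ and $\nu=0$, gives the derivatives of exactly these 22. They therefore satisfy a closed first order system of ODEs, whose solutions are unique.

(i) Let $v^a=L^a{}_b(\sigma)z^b+O(|z|^2)$. Any function which is $O(|z|^3)$ annihilates $T^{00}$. Hence $v^aT^{00}$ has first moments $LQ$ and no second moments, and
\begin{align*}
v^av^b\,T^{00}=(LQL^{\mathsf T})^{ab}\delta^{(3)}(z).
\end{align*}
By \eqref{fermi} we also have $\Lambda^{-1}=\sqrt{-g_{00}}-\frac12|v|^2+O(|z|^3)$. So \eqref{dustrel} implies $P=LQ$ and \eqref{R1}--\eqref{R3} with $K=0$.

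Conversely, assume these relations, so that $\chi^{abc}=0$ as above. Put $L=PQ^{-1}$ and
\begin{align*}
v^a=L^a{}_bz^b+\tfrac13\big(\chi^{0a}+L^a{}_b\chi^{00b}\big)(Q^{-1})_{cd}\,z^cz^d .
\end{align*}
Then $\int v^aT^{00}d^3z=\chi^{0a}$, and the other moments in \eqref{dustrel} agree by the previous calculation. Theorem~\ref{thm_dust} completes the proof of (i).

(ii) Consider an ellipsoidal fluid multipole with $k=2$. By \eqref{fermi}, \eqref{scaling} and \eqref{tmn}, up to errors $O(\eps^3)$,
\begin{align}
t^{ab}=v^av^b+\frac{h\,\delta^{ab}}{\alpha+1},\quad
\sqrt{-g_{00}}\,t^{a0}=v^a,\quad
\sqrt{-g_{00}}\,t^{00}=1+\tfrac12|v|^2+\frac{\alpha h}{\alpha+1}.
\label{texp}
\end{align}
In the variable $y=A^{-1}w$ the averages have weight $(1-|y|^2)_+^\alpha$, so $\langle y^ay^b\rangle=\delta^{ab}/(2\alpha+5)$. Put $m_*=\eps^2m/(2\alpha+5)$. From \eqref{chij} and \eqref{H0V0},
\begin{align}
Q=m_*AA^{\mathsf T},\qquad P=m_*\dot AA^{\mathsf T},\qquad
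\frac{\eps^2m\langle H\rangle}{\alpha+1}=m_*\lambda(\det A)^{-1/\alpha}.
\label{QPA}
\end{align}
The last expression equals $\Pi$ with $K=\lambda m_*^{1+3/(2\alpha)}$. The moments in \eqref{R1} are $O(\eps^3)$, so they are absent from $\hat T_\eps$. Since $\eps^2m\langle VV^{\mathsf T}\rangle=m_*\dot A\dot A^{\mathsf T}=PQ^{-1}P^{\mathsf T}$, the first formula in \eqref{texp} gives \eqref{R2}. The other two show that the $N$ of \eqref{defN} is $\hat N_\eps$. This gives \eqref{R3} and $\int N^0d^3z=m>0$.

For the converse, by uniqueness it suffices to match the data at $\sigma=0$. Put $m=\int N^0d^3z$, and evaluate the polynomials \eqref{trunc} at $\eps=1$. By \eqref{QPA} we can choose $A(0)$, $\dot A(0)$ and $\lambda$ to match $Q$, $P$ and $K$. For constant vectors $d$ and $b$, take the initial data
\begin{align*}
H(0,w,\eps)=H_0(0,w-\eps d),\qquad V(0,w,\eps)=V_0(0,w-\eps d)+\eps b ,
\end{align*}
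which are allowed in theorem~\ref{thm_series}. By \eqref{fermi}, $\omega\Lambda=1+O(\eps^2)$, so $\mu_\eps$ is symmetric about $\eps d$ up to $O(\eps^2)$. Hence at $\sigma=0$
\begin{align*}
\int z^a\hat N_\eps^0\,d^3z=\eps^2m\,d^a,\qquad \int\hat N_\eps^a\,d^3z=\eps^2m\,b^a .
\end{align*}
Choose $d$ and $b$ to match the corresponding moments of $N$. The remaining nonzero moments of $N$ are $m$, $P$ and $Q$, which are already matched. So $N$ agrees with the fluid current at $\sigma=0$, and by \eqref{defN} all 22 components agree there.
\end{proof}

The matrices $Q$ and $P$ evolve independently of the other components. Substituting \eqref{R1}--\eqref{R3} into \eqref{moment} gives
\begin{align}
\dot Q=P+P^{\mathsf T},\qquad
\dot P=PQ^{-1}P^{\mathsf T}+\Pi\,\mathbf 1+EQ+BP .
\label{QPode}
\end{align}
As a check, differentiating \eqref{QPA} and using \eqref{affine} gives the same two equations.

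The spin is $\int(z^aT^{0b}-z^bT^{0a})\,d^3z=P^{ba}-P^{ab}$, and its initial value is arbitrary. This is true even for dust. For example, in Minkowski spacetime take the straight lines $z=y+\sigma\,\Omega\times y$, with $\Omega$ along the third axis. The dust quadrupole of this congruence has angular momentum $m|\Omega|(Y^{11}+Y^{22})$ about that axis. The statement in~\cite{GTS} that the dust multipole does not spin is therefore correct for the dipole, but not at higher order. The components $\chi^{0ab}$ do vanish in the comoving coordinates used there, but those coordinates may rotate.

\section{Conclusion and discussion}
\label{sec_concl}

We have extended the uncharged and charged dust multipoles of~\cite{GTS} to fluids with pressure, at every order. The pressure enters at order $\eps^2$, as conjectured there, and theorem~\ref{thm_virial} shows that it cannot enter earlier. Although pressure opposes the squeezing, it also prevents caustics. As a result the fluid can be squeezed along any compact segment of the worldline, including segments along which no dust congruence exists.

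We have also identified the constitutive relations. At quadrupole order, dust and gas obey the same twenty algebraic relations and differ only in the term $\Pi$. The equation of state enters only through its exponent $\alpha$ at low density. Equations \eqref{QPode} then determine the mass quadrupole, which is the quantity needed to compute the leading gravitational radiation.

Three limitations remain. First, the exact bodies of theorem~\ref{thm_series} require an analytic background. In a smooth background the multipoles exist on the entire worldline, but we have constructed exact bodies only on intervals which carry a congruence. Second, the closure by finitely many ODEs is for bodies which are ellipsoidal at leading order. For the general profiles of theorem~\ref{thm_smooth} one must first solve \eqref{newton}. Third, the body does not feel its own gravitational or electromagnetic field. These fields are non-local and in general destroy the polynomial structure used in theorem~\ref{thm_series}, so including them would need a different argument.

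\end{document}
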